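\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\res}{Res}
\DeclareMathOperator{\val}{val}
\def\Z{\mathbb Z}\def\C{\mathbb C}\def\A{\mathbb A}
\def\cD{\mathcal D}\def\cH{\mathcal H}\def\cQ{\mathcal Q}
\def\cR{\mathcal R}\def\cU{\mathcal U}\def\cV{\mathcal V}\def\cX{\mathcal X}
\def\sC{\mathsf C}\def\sD{\mathsf D}\def\sE{\mathsf E}\def\sG{\mathsf G}\def\sV{\mathsf V}
\def\se{\mathsf e}\def\sn{\mathsf n}\def\bn{\mathbf n}\def\bt{\mathbf t}
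\def\oM{\overline{\mathcal M}}
\def\olog{\omega_{\log}}
\def\vir{\mathrm{vir}}\def\loc{\mathrm{loc}}\def\Id{\mathrm{Id}}

\begin{document}

\title[Meromorphic differentials and Hurwitz potentials]{Meromorphic differentials, hypermaps, and the total descendant potentials of genus zero Hurwitz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct proper moduli spaces with virtual classes whose descendant integrals are the stable coefficients of the total descendant potential of the Hurwitz Dubrovin--Frobenius manifold of rational functions. The result holds for any number (at least two) of poles of arbitrary orders, in all genera, and for all times, including the logarithmic ones. It gives an enumerative meaning to the known tau functions of the extended constrained KP and reduced multi-component KP hierarchies. For two poles the moduli spaces parametrize meromorphic differentials, and we obtain a formula of ELSV type for the numbers of rooted hypermaps.
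\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $M$ be the Hurwitz space of rational functions with $m+1\geq2$ poles of orders $b_0,\dots,b_m$, with Dubrovin's Frobenius structure for the primary differential $dp$ \cite{Dub}. Givental's formula \cite{Giv01a,Giv01b} assigns to it a total descendant potential $\cD$. For two poles of orders $N-1$ and $1$, Carlet, van de Leur, Posthuma, and Shadrin \cite{CLPS} showed that $\cD$ is a tau function of an extension of the constrained KP hierarchy, which is a version of a conjecture in \cite{LZZ}. They also showed that one of its $N$ families of times counts rooted hypermaps. Carlet, van de Leur, and Shadrin \cite{CLS} have since obtained Hirota equations for all $b_0,\dots,b_m$. To become theorems of Witten--Kontsevich type, these results need a moduli problem whose generating function is the whole of $\cD$.

We give such a moduli problem for all $b_0,\dots,b_m$. In the case of \cite{CLPS} it parametrizes pointed orbifold curves with line bundles $L_0,L_1$, an isomorphism $L_0^{N-1}\cong\olog\otimes L_1$, and sections $s_0,s_1$, so that $s_0^{N-1}/s_1$ is a meromorphic differential. The $N$ families of times correspond to $N$ possible behaviours of this differential at a marked point. Double poles give the hypermap numbers,
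\[
\mathsf{RHM}_{g;d_1+1,\dots,d_n+1}=\prod_{h=1}^n(d_h+1)!\int_{[\cQ]^\vir}\psi_1^{d_1}\cdots\psi_n^{d_n},
\]
and simple poles give the logarithmic times. For $m>1$ there are $m$ differentials, coupled through a cubic superpotential. Our main theorem is an identity of classes on $\oM_{g,n}$, so it also constructs the cohomological field theory of $M$ geometrically.

This field theory has been studied through topological recursion in \cite{ACNP,DNOPS}, and similar classes built from spectral curves compute matrix correlators in \cite{GGM}. For maps with even faces a formula in terms of Hodge integrals is given in \cite{BG}. For two poles and the primary differential $dp/p$ one obtains the quantum cohomology of an orbifold line \cite{MT}. That structure is a Legendre transform of ours, see \cite{Dub,Yan}.

Our spaces are instances of the gauged linear sigma model of Fan, Jarvis, and Ruan \cite{FJR}; compare the quasimaps of \cite{MOP,CCK} and the R-maps of \cite{CJR}. The model comes from reading the Hori--Vafa construction \cite{HV} backwards, and it resembles the mirrors of punctured spheres in \cite{AAEKO}. The proof uses Givental's method of localization and recursion in the poles of hypergeometric series \cite{Giv96,Giv01a}, in the form it takes for toric orbifolds \cite{CCIT15,CCIT20}. Base points are treated as in \cite{PP,Jan}. We do not consider Hurwitz spaces of positive genus.

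\subsection*{Organization of the paper}
Section~\ref{sec:DF} fixes the data entering Givental's formula. Section~\ref{sec:moduli} defines the moduli spaces, states the main result (Theorem~\ref{thm:main}), and derives its consequences for integrable hierarchies and hypermaps. Section~\ref{sec:series} studies a family of hypergeometric series. Section~\ref{sec:loc} writes the virtual classes as sums over stable graphs. Section~\ref{sec:proof} combines the two and proves the theorem.

\section{The Dubrovin--Frobenius manifolds}\label{sec:DF}

\subsection{Basic structures and special points}
We follow \cite[Lecture 5]{Dub}; see also \cite[Section 2]{CLS}. A point of $M$ is a rational function $f(p)=p^{b_0}+O(p^{b_0-2})$ with further poles of orders $b_1,\dots,b_m$ at $q_1,\dots,q_m$, a branch of $f^{1/b_j}$ at each $q_j$, and simple critical points $P_1,\dots,P_N$. Here $N=b_0+\dots+b_m+m-1$, and we put $q_0=\infty$.

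Let $\tilde H$ be the space of rational one-forms whose polar divisor is at most that of $df$. The map $\partial\mapsto(\partial f)\,dp$ identifies $T_fM$ with the hyperplane $H\subset\tilde H$ of forms with a pole of order at most $b_0$ at infinity. We also view $H$ as $\tilde H/\C\,df$. The unit is the class of $dp$, and the metric is
\begin{equation}\label{eq:eta}
\eta(\phi,\phi')=\sum_{i=1}^N\res_{P_i}\frac{\phi\,\phi'}{df}.
\end{equation}
The operator $\cU$ of multiplication by the Euler field multiplies the value of a form at $P_i$ by $f(P_i)$.

We work at the special points
\begin{equation}\label{eq:special}
f=\sum_{j=0}^mk_j^{b_j},\qquad k_0=p,\qquad k_j=\frac{a_j}{p-q_j}\quad(1\leq j\leq m),\qquad q_m=0.
\end{equation}
These lie in $M$ for generic $a,q$. Indeed, for $|a_1|,\dots,|a_{m-1}|\ll|a_m|\ll1$ there are $b_0+b_m$ simple critical points near $0$ and $b_j+1$ near each other finite pole $q_j$.

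A \emph{type} is a pair $\alpha=(j,l)$ with $1\leq j\leq m$, $0\leq l\leq b_j$, or with $j=0$, $0<l<b_0$. The flat basis of $H$ and the grading operator $\mu$ are given by
\begin{equation}
\phi_{j,l}=\varsigma_j\,k_j^{l-1}dk_j,\qquad \mu\phi_\alpha=\mu_\alpha\phi_\alpha,\qquad\mu_{j,l}=\frac l{b_j}-\frac12,
\end{equation}
where $\varsigma_j=1$ for $j<m$ and $\varsigma_m=-1$. Taking residues at the poles gives $\eta(\phi_{j,b_j},\phi_{i,0})=\delta_{ij}/b_j$. The types $(j,0)$ label the logarithmic times.

\subsection{The $R$ matrix}
Consider the formal stationary phase expansions
\begin{equation}\label{eq:Phi}
\Phi_i(\phi;z)=\frac1{\sqrt{2\pi z}}\int_{P_i}e^{-(f-f(P_i))/z}\phi=\frac{\phi/dp}{\sqrt{f''}}(P_i)+O(z).
\end{equation}
They form an invertible matrix $\Phi(z)\colon H\to\C^N[[z]]$. Put $h_{j,l}=\varsigma_jk_j^l/b_j$. Comparing polar parts, we find
\begin{equation}\label{eq:reduction}
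f\phi_\alpha-h_\alpha\,df\in\tilde H,\qquad dh_\alpha=(\mu_\alpha+\tfrac12)\phi_\alpha.
\end{equation}
The first form represents $\cU\phi_\alpha$. Integration by parts shows that the matrix $J$ with rows $e^{-f(P_i)/z}\Phi_i$ satisfies
\begin{equation}\label{eq:ode}
z\partial_zJ=J\,(\cU/z+\mu).
\end{equation}
For $R(z)=\Phi(z)^{-1}\Phi(0)$ this says $[R_{d+1},\cU]=(d+\mu)R_d$. The same computation works at every point of $M$ if $k_j^l$, $l\geq1$, is replaced by the polar part of $f^{l/b_j}$ at $q_j$. Thus $R$ is Givental's $R$ matrix, extended by continuity to the points where critical values coincide (cf.\ \cite{DNOPS}).

\subsection{Calibration}\label{sec:calibration}
A calibration at $f$ is a series $S=\Id+\sum_{d\geq1}S_dz^{-d}$ such that $S^*(-z)S(z)=\Id$ and
\begin{equation}\label{eq:cal}
dS_d+[S_d,\mu]=\cU S_{d-1}-S_{d-1}\cR,\qquad d\geq1,
\end{equation}
for an operator $\cR$ with $[\mu,\cR]=\cR$. The eigenvalues of $\mu$ lie in $[-\frac12,\frac12]$. Hence \eqref{eq:cal} determines $\cR$, and it determines $S$ from the symmetric matrix $\eta(S_1\phi_{i,0},\phi_{j,0})$. We choose
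\begin{equation}\label{eq:ell}
\eta(S_1\phi_{i,0},\phi_{j,0})=\ell_{ij},\qquad\ell_{ii}=0,\qquad\ell_{ij}=\ell_{ji}=\log(1-q_j/q_i)\quad(i<j).
\end{equation}
Any other calibration is $S(z)(\Id+C/z)$ with $[\mu,C]=C$. It changes the stable terms of $\cD$ by shifting the times of types $(j,b_j)$ by linear combinations of logarithmic times.

The setting of \cite{CLPS} is $m=1$, $b_0=N-1$, $b_1=1$, $a_1=1$. The flat fields $\partial/\partial t^1$, $\partial/\partial t^\alpha$ for $1<\alpha<N$, and $\partial/\partial t^N$ of that paper are $\phi_{1,1}$, $\phi_{0,N-\alpha}$, and $\phi_{1,0}$. The Liu--Zhang--Zhou calibration has $(S_1)^1_N=0$ at this point \cite[Section 3.9]{CLPS}, so it coincides with ours.

\subsection{The descendant potential}
For $\Theta(z)=\Theta(0)\exp\sum_{l\geq1}\theta_lz^l$ define the class
\[
\sV(\Theta)=\Theta(0)^{2-2g-n}\exp\Big(-\sum_{l\geq1}\theta_l\kappa_l\Big)\quad\text{on }\oM_{g,n}.
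\]
For $\bt_1,\dots,\bt_n\in H[z]$, the class $\Omega_{g,n}(\bt_1,\dots,\bt_n)$ is a sum over stable graphs whose vertices are coloured by $1,\dots,N$. Each term is the push-forward, divided by the number of automorphisms, of a product of the following factors at vertices, legs, and edges:
\begin{equation}\label{eq:graph}
\sV\big(\Phi_i(dp)\big),\qquad\Phi_i\big(\bt_h(\psi);\psi\big),\qquad\Big(\frac{\Id-\Phi(\psi)\Phi(-\psi')^{-1}}{\psi+\psi'}\Big)_{ii'}.
\end{equation}
Here $i,i'$ are the colours of the vertices involved. The sum does not depend on the square roots in \eqref{eq:Phi}.

Let $\bt=\sum t^\alpha_d\phi_\alpha z^d$, with the primary times measured from the point $f$. Givental's formula \cite{Giv01a,Giv01b} reads
\begin{equation}\label{eq:D}
\log\cD=\text{(unstable terms)}+\sum_{2g-2+n>0}\frac{\epsilon^{2g-2}}{n!}\int_{\oM_{g,n}}\Omega_{g,n}\big([S\bt]_+,\dots,[S\bt]_+\big).
\end{equation}
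The unstable terms are a constant and $\epsilon^{-2}$ times a quadratic polynomial determined by $S$.

\section{Moduli spaces and the enumerative meaning of all times}\label{sec:moduli}

\subsection{The target}
Introduce variables $X=(p_1,\dots,p_m,\xi_1,\dots,\xi_{m-1})$ with $p_m=p$. Impose the relations $p_j=p-q_j$ in \eqref{eq:special} by Lagrange multipliers:
\begin{equation}\label{eq:W}
W=p^{b_0}+\sum_{j=1}^m\Big(\frac{a_j}{p_j}\Big)^{b_j}+\sum_{0<j<m}(\xi_jp_j-\xi_jp+q_j\xi_j)=\sum_\rho Q_\rho X^{v_\rho}.
\end{equation}
We label the $4m-2$ monomials, in this order, by \emph{fields} $\rho=s_0,\dots,s_m$ and $x_j,y_j,\bar y_j$ for $0<j<m$. The last three form the $j$-th \emph{triple}. For a vector $\beta=(\beta_\rho)$ we write
\[
Q^\beta=\prod_{j=1}^ma_j^{b_j\beta_{s_j}}\prod_{0<j<m}(-1)^{\beta_{y_j}}q_j^{\beta_{\bar y_j}}.
\]
Let $\A$ be the completion of the ring of Laurent polynomials in $a_1,\dots,a_m,q_1,\dots,q_{m-1}$ for the valuation $\val a_j=m$, $\val q_j=j$.

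The fields are coordinates on $\C^{4m-2}$. The group $\{(g_\rho):\prod g_\rho^{v_\rho}=1\}$ acts on this space and preserves
\[
\mathsf w=\sum_{0<j<m}x_jy_j\bar y_j.
\]
We take the quotient for the character $\prod g_\rho^{\val Q_\rho}$. A set of fields can vanish at a semistable point exactly when the corresponding facets of the polyhedron $\{\val(Q_\rho X^{v_\rho})\geq0\}$ meet. In the coordinates $\val p_j,\val\xi_j$ this polyhedron is
\[
0\leq\val p\leq m,\qquad\val p_j\leq m,\qquad\val\xi_j\geq-\min(\val p_j,\val p,j)\qquad(0<j<m).
\]
With the conventions $y_0=s_0$ and $\bar y_m=s_m$, the semistable locus is therefore
\begin{equation}\label{eq:U}
(x_j,s_j)\neq(0,0)\quad(0<j<m),\qquad(y_i,\bar y_j)\neq(0,0)\quad(0\leq i<j\leq m).
\end{equation}
On this locus the stabilizers are finite and act only on the $s_j$.

The critical locus of $\mathsf w$ is defined by the vanishing of at least two fields in every triple. By \eqref{eq:U}, its image in the quotient is a compact comb of orbifold lines. The handle is a chain of $m$ lines with homogeneous coordinates $(y_j,\bar y_{j+1})$. The $m-1$ teeth have coordinates $(x_j,s_j)$. The comb has triple points $\sn_j=\{x_j=y_j=\bar y_j=0\}$, $0<j<m$, and ends $\se_j=\{s_j=0\}$, $0\leq j\leq m$. The isotropy group is cyclic of order $b_j$ at $\se_j$ and trivial elsewhere on the comb.

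\subsection{Stable objects and the virtual class}
To $\alpha=(j,l)$ we attach orders of vanishing $o_\rho=o^\alpha_\rho$ by
\[
o_{s_j}=l/b_j,\qquad o_{x_i}=1\ \ (i\neq j),\qquad o_{y_j}=1\ \ (\text{if }0<j<m),
\]
and $o_\rho=0$ for all other fields. Exactly one field in each triple has order $1$.

\begin{definition}
Let $2g-2+n>0$. The stack $\cX_{g,\beta}(\alpha_1,\dots,\alpha_n)$ parametrizes $n$-pointed twisted nodal curves of genus $g$ in the sense of \cite{AGV}, with line bundles $L_\rho$ of degrees $\beta_\rho$, sections $\rho\in H^0(L_\rho)$, and isomorphisms
\begin{equation}\label{eq:iso}
L_{x_j}\cong\olog\otimes L_{s_j}^{b_j},\qquad L_{s_0}^{b_0}\otimes\bigotimes_{0<j<m}L_{y_j}\cong\olog\otimes L_{s_m}^{b_m},\qquad L_{x_j}\otimes L_{y_j}\otimes L_{\bar y_j}\cong\olog,
\end{equation}
where $0<j<m$. We require the following.
\begin{enumerate}
\item Isotropy groups act faithfully on $\bigoplus L_\rho$. At the $h$-th marking the age of $L_\rho$ is the fractional part of $o^{\alpha_h}_\rho$, and $\rho$ vanishes there if $o^{\alpha_h}_\rho=1$.
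\item Condition \eqref{eq:U} holds outside finitely many smooth unmarked points.
\item The degree of $\olog$ on each component is non-negative. Where it is zero, some $L_\rho$ has non-zero degree.
\end{enumerate}
The closed substack $\cQ_{g,\beta}(\alpha_1,\dots,\alpha_n)$ is defined by $x_jy_j=x_j\bar y_j=y_j\bar y_j=0$ for all $0<j<m$.
\end{definition}

These objects are the $0+$-stable LG-quasimaps of \cite{FJR} for the R-charges $1/b_0$ on $s_0$, $1$ on the $x_j$, and $0$ on the other fields, with closed conditions at the markings. By \cite[Theorem 1.1.1 and Section 5]{FJR}, such quasimaps of fixed degree form a separated Deligne--Mumford stack of finite type, and those landing in the critical locus form a proper stack when that locus is proper. Hence $\cQ$ is proper.

Let $L'_\rho$ be the direct image of $L_\rho$ on the coarse curve, twisted down by the markings with $o_\rho=1$. Over the smooth Artin stack of curves with line bundles and isomorphisms \eqref{eq:iso}, the stack $\cX$ has the perfect obstruction theory given by $\bigoplus R\pi_*L'_\rho$ \cite{CL}. Since $L'_{x_j}\otimes L'_{y_j}\otimes L'_{\bar y_j}\cong\omega$, the function $\mathsf w$ maps $\cX$ to the Hodge bundle. Its differential is a cosection
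\[
\bigoplus R^1\pi_*L'_\rho\to R^1\pi_*\omega=\mathcal O.
\]
As in \cite[Section 3]{CL}, it descends to the absolute obstruction sheaf because the Hodge bundle is smooth over the base. By Serre duality it vanishes exactly on $\cQ$. Kiem--Li localization \cite{KL} now gives a class $[\cQ]^\vir$ on $\cQ$. By Riemann--Roch its dimension is
\begin{equation}\label{eq:vdim}
2g-2+n+\sum_{j=0}^m\beta_{s_j}-\sum_{h=1}^n\big(\mu_{\alpha_h}+\tfrac12\big).
\end{equation}
For $m=1$ we have $\cQ=\cX$, and this is the ordinary virtual class.

\subsection{The main theorem}
Let $\mathrm{st}\colon\cQ\to\oM_{g,n}$ be the stabilization map, and let $\psi_h$ be the cotangent line classes of the coarse curve on $\cQ$.

\begin{theorem}\label{thm:main}
For all $m\geq1$, all $b_0,\dots,b_m\geq1$, all $2g-2+n>0$, all types $\alpha_h$, and all $d_h\geq0$,
\begin{multline}\label{eq:main}
(-1)^{(m-1)(g-1)}\sum_\beta Q^\beta\,\mathrm{st}_*\Big(\prod_{h=1}^n\psi_h^{d_h}\cap[\cQ_{g,\beta}(\alpha_1,\dots,\alpha_n)]^\vir\Big)\\
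=\Omega_{g,n}\big([Sz^{d_1}\phi_{\alpha_1}]_+,\dots,[Sz^{d_n}\phi_{\alpha_n}]_+\big).
\end{multline}
The right hand side is taken at the point \eqref{eq:special} with the calibration \eqref{eq:ell}. In particular, the integrals of the left hand side over $\oM_{g,n}$ are the stable Taylor coefficients of $\log\cD$.
\end{theorem}

The right hand side is a polynomial in the $\ell_{ij}$ with coefficients rational in $a,q$, and the equality holds over the field of fractions of $\A$. For $m=1$ the sum is finite by \eqref{eq:vdim}. The proof occupies Sections~\ref{sec:series}--\ref{sec:proof}.

\subsection{Integrable hierarchies and hypermaps}
It is proved in \cite[Section 5]{CLS} that $\cD$ satisfies Hirota equations which, for fixed logarithmic times, become a reduction of the $(m+1)$-component KP hierarchy. Together with \cite{CLPS}, this gives the following.

\begin{corollary}
Complete the generating series of the integrals in Theorem~\ref{thm:main} by the unstable terms and exponentiate. After the change of calibration described in Section~\ref{sec:calibration}, the result satisfies the Hirota equations of \cite{CLS}. For $m=b_1=a_1=1$ no change is needed to obtain the tau function of the extended rationally constrained KP hierarchy of \cite{CLPS}.
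\end{corollary}

Now let $m=b_1=1$ and $b_0=N-1$. Denote by $\mathsf{RHM}_{g;d_1+1,\dots,d_n+1}$ the number of ways to glue a connected oriented surface of genus $g$ from $n$ labelled rooted white polygons with $d_h+1$ sides and from black $N$-gons, each white side being glued to a black one.

\begin{corollary}
Let $n\geq1$ and $2g-2+n>0$. Then
\[
\mathsf{RHM}_{g;d_1+1,\dots,d_n+1}=\prod_{h=1}^n(d_h+1)!\int_{[\cQ_{g,\beta}((1,1),\dots,(1,1))]^\vir}\psi_1^{d_1}\cdots\psi_n^{d_n},
\]
where $\beta_{s_0}$ is the number of black polygons and $\beta_{s_1}$ is the number of vertices of the hypermaps.
\end{corollary}

\begin{proof}
By \cite[Theorem 1]{CLPS}, the genus $g$ part of $\partial^n\log\cD/\partial t^1_{d_1}\cdots\partial t^1_{d_n}$ at the special point equals $\mathsf{RHM}_{g;d_1+1,\dots,d_n+1}/\prod(d_h+1)!$. Apply Theorem~\ref{thm:main}. By \eqref{eq:iso} we have $\beta_{s_1}=(N-1)\beta_{s_0}-(2g-2+n)$, so \eqref{eq:vdim} equals $N\beta_{s_0}-n$. Only $\beta_{s_0}=\sum(d_h+1)/N$ contributes, and the formula for $\beta_{s_1}$ is then Euler's formula for the number of vertices.
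\end{proof}

\begin{remark}
Take instead all markings of the logarithmic type $(1,0)$ and all $d_h=0$. Then only $\beta_{s_0}=0$ contributes. The degree of $L_{s_0}$ is non-negative on each component, and positive where $s_0$ vanishes identically. So $s_0$ has no zeros and $\cQ=\oM_{g,n}$. The obstruction bundle $R^1\pi_*\olog^{-1}$ is the logarithmic tangent bundle. The corresponding coefficient of $\log\cD$ is therefore the orbifold Euler characteristic $\chi(\mathcal M_{g,n})$ for every $N$. For $N=2$ this was found in \cite{ACNP}.
\end{remark}

\section{Hypergeometric series}\label{sec:series}

We deform $f$ and $W$ to $f_\lambda=f-\sum_{j=1}^m\lambda_j\log(p-q_j)$ and $W_\lambda=W-\sum_{j=1}^m\lambda_j\log p_j$. Let $\eta^\lambda$, $\Phi^\lambda$, $\Omega^\lambda$ be given by \eqref{eq:eta}, \eqref{eq:Phi}, \eqref{eq:graph} with $f_\lambda$ in place of $f$. We extend the coefficients of $\A$ to an algebraic closure of $\C(\lambda)$. All spaces of series are completed for the valuation. In particular, ``rational in $z$'' and ``polynomial in $\lambda$'' refer to the coefficient of each monomial in $a,q$.

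\subsection{Weights}
Let $\sigma$ be one of the points $\se_j,\sn_j$, and let $r$ be the order of its isotropy group. We identify $\sigma$ with the set of the $2m-1$ fields vanishing at it. Define weights $w_\rho=w_\rho(\sigma)$ by
\[
\sum_\rho w_\rho v_\rho=(\lambda_1,\dots,\lambda_m,0,\dots,0),\qquad w_\tau=0\ \text{ for }\tau\notin\sigma.
\]
Put $\Lambda_j=\lambda_j+\dots+\lambda_m$. At $\sn_j$ the fields tangent to the comb are $x_j,y_j,\bar y_j$, with weights $\lambda_j,\Lambda_{j+1},-\Lambda_j$. At $\se_j$ the tangent field is $s_j$, with weight $\Lambda_1/b_0$ for $j=0$ and $-\lambda_j/b_j$ otherwise. The remaining fields of $\sigma$ come in pairs belonging to one triple. Their weights are $\pm\Lambda_{j+1}$ for the $j$-th triple at $\se_j$, and $\pm\lambda_i$ for the $i$-th triple in all other cases. Thus
\begin{equation}\label{eq:generic}
\text{no tangent weight is proportional to the weight of another field of $\sigma$.}
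\end{equation}

A \emph{sector} at $\sigma$ is a number $\vartheta\in\{0,\frac1r,\dots,\frac{r-1}r\}$, considered modulo $\Z$. Put $\vartheta_\rho=\vartheta$ for $\rho=s_j$ at $\se_j$, and $\vartheta_\rho=0$ otherwise. Let $e_\vartheta$ be the product of the $w_\rho$ over the $\rho\in\sigma$ with $\vartheta_\rho=0$. Let $H_\loc$ be the $N$-dimensional space with basis $\mathbf 1_{\sigma,\vartheta}$ and non-zero pairings $\eta_\loc(\mathbf 1_{\sigma,\vartheta},\mathbf 1_{\sigma,-\vartheta})=1/(re_\vartheta)$. Define $\gamma\colon H\to H_\loc$ by
\[
\gamma(\phi_{j,l})=\sum_\sigma\Big(\prod_{\rho:\,o_\rho=1}w_\rho(\sigma)\Big)\mathbf 1_{\sigma,l/b_j}.
\]
The sum is over the $\sigma$ that contain all fields with $o_\rho>0$.

\subsection{The series and their stationary phase form}
For a rational number $c$ put
\[
[w,c]=\prod_{0\leq\nu<c}(w+\nu z)\prod_{c\leq\nu<0}(w+\nu z)^{-1},\qquad\nu\in c+\Z.
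\]
For a type $\alpha$, and also for $\alpha=(0,1)$ with $\phi_{0,1}=dp$, define $I(\phi_\alpha;z)\in H_\loc$ by its components
\begin{equation}\label{eq:I}
I_{\sigma,\vartheta}(\phi_\alpha;z)=\sum_\beta Q^\beta\prod_\rho[w_\rho,c_\rho],\qquad c_\rho=o^\alpha_\rho-\beta_\rho.
\end{equation}
The sum is over the $\beta$ with $\sum\beta_\rho v_\rho=0$ and $c_\rho\in\vartheta_\rho+\Z$. A term vanishes unless $n_\tau=-c_\tau\geq0$ for all $\tau\notin\sigma$. These integers determine $\beta$ and $\vartheta$, and they can be prescribed freely. In a non-zero term $\beta_\tau\geq0$ for $\tau\notin\sigma$. Since $\sigma$ is a vertex of the polyhedron, $\val Q^\beta>0$ unless $\beta=0$.

Using Bernoulli polynomials, set
\[
G(w,c;z)=w^{c-1/2}\exp\Big(-\sum_{l\geq1}\frac{B_{l+1}(c)}{l(l+1)}\Big(-\frac zw\Big)^l\Big).
\]
Then $G(w,c+1;z)=(w+cz)G(w,c;z)$ and $G(w,c;z)G(w,1-c;-z)=1$. A \emph{colour} is a pair $i=(\sigma,\zeta)$ with $\zeta^r=1$; there are $N$ colours. Define a block diagonal matrix by
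\begin{equation}\label{eq:G}
\sG_{(\sigma,\zeta),(\sigma,\vartheta)}(z)=\frac{\zeta^{r\vartheta}}r\prod_{\rho\in\sigma}G(w_\rho,\vartheta_\rho;z).
\end{equation}
The two identities for $G$ give $\sG(-z)^T\sG(z)=\eta_\loc$.

\begin{lemma}\label{lem:phase}
The colours label the critical points of $f_\lambda$. For suitable square roots in \eqref{eq:Phi},
\[
\sG(z)I(\phi_\alpha;z)=\iota\,e^{-u/z}\Phi^\lambda(\phi_\alpha;z),\qquad\iota=(\sqrt{-1})^{m-1}.
\]
Here $u$ is diagonal, of positive valuation, and independent of $\alpha$ and $z$. Up to a linear function of $\lambda$, we have $f_\lambda(P_i)=u_i+\sum_{\rho\in\sigma}(w_\rho-w_\rho\log w_\rho)$.
\end{lemma}

\begin{proof}
Put $U_\rho=Q_\rho X^{v_\rho}$, with $U_{s_0}^{1/b_0}=p$ and $U_{s_j}^{1/b_j}=a_j/p_j$. The $U_\rho$ with $\rho\in\sigma$ are coordinates on the quotient of the $X$-torus by a group of order $r$. Up to a constant linear in $\lambda$,
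\[
W_\lambda=\sum_{\rho\in\sigma}(U_\rho-w_\rho\log U_\rho)+\sum_{\tau\notin\sigma}U_\tau.
\]
In these coordinates the second sum is a perturbation of positive valuation. The first sum has $r$ non-degenerate critical points, given by $U_\rho=w_\rho$ and, at $\se_j$, by $U_{s_j}^{1/r}=\zeta w_{s_j}^{1/r}$. They deform to critical points of $W_\lambda$. Let $u_i$ be the change of the critical value. Points obtained from different $\sigma$ are distinguished by the valuations of the $U_\rho$.

We compute the formal Gaussian integral of $e^{-W_\lambda/z}\prod U_\rho^{o_\rho}\,d\log X$ in two ways. Such integrals are invariant under formal changes of variables, including shifts of positive valuation.

First expand the exponential of the perturbation. We have $\prod U_\rho^{o_\rho}\prod U_\tau^{n_\tau}=Q^\beta\prod_{\rho\in\sigma}U_\rho^{c_\rho}$ and $[0,-n]=1/(n!(-z)^n)$. By Stirling's formula, $G(w,c;z)$ is the expansion of $\int e^{-(U-w\log U)/z}U^{c}\,d\log U$, normalized as in \eqref{eq:Phi}. The Jacobian is $\pm1/r$. So the normalized integral is $e^{u_i/z}(\sG I)_i$.

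Next use the variables $p$, $\xi_j$, and $r_j=p_j-p+q_j$. We can write $W_\lambda=f_\lambda(p)+\sum r_j\tilde\xi_j$, where $\tilde\xi_j-\xi_j$ depends only on $p$ and the $r_j$. Hence critical points of $W_\lambda$ correspond bijectively to those of $f_\lambda$ lying under them. The form $\prod U_\rho^{o_\rho}\,d\log X$ is $dp\prod dr_j\,d\tilde\xi_j$ times a function independent of the $\tilde\xi_j$. At $r_1=\dots=r_{m-1}=0$ this function equals $\phi_\alpha/dp$. Integration over $r_j,\tilde\xi_j$ sets $r_j=0$ and multiplies by $\pm\sqrt{-1}$. This gives $\iota\,\Phi^\lambda_i(\phi_\alpha)$.
\end{proof}

\subsection{Poles}
Consider a line of the comb joining $\sigma$ to $\sigma'$, and write $\sigma\setminus\sigma'=\{\rho_0\}$. Primes refer to $\sigma'$. By a \emph{cover} we mean the representable cover of this line of some degree $d\geq1$, totally ramified over both points. Its tangent weight at $\sigma$ is $\chi=rw_{\rho_0}/d$. The degrees $\delta_\rho$ of the line bundles on it satisfy $w_\rho-w'_\rho=\delta_\rho\chi$; in particular $\delta_{\rho_0}=d/r$.

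Put $\vartheta\equiv-d/r$ and $\vartheta'\equiv d/r'$. The weights of the cohomology of $L_\rho$ on the cover are $w_\rho+\nu\chi$ with $\nu\in\vartheta_\rho+\Z$. The range is $-\delta_\rho\leq\nu\leq0$ for $H^0$ and $0<\nu<-\delta_\rho$ for $H^1$. Let $\mathsf N$ be the product over all $\rho$ of the non-zero weights of $H^0$, divided by those of $H^1$. For $H_\loc$-valued functions define
\begin{equation}\label{eq:C}
(\sC F)_{\sigma,\vartheta}(z)=\sum_{\text{covers from }(\sigma,\vartheta)}\frac{Q^\delta\,re_\vartheta}{d\,\mathsf N}\,\frac{F_{\sigma',\vartheta'}(\chi)}{\chi-z}.
\end{equation}
By \eqref{eq:generic} this operator can be iterated. Call $F$ \emph{admissible} if $F=(1-\sC)^{-1}F_0$ for a Laurent polynomial $F_0$. Equivalently, $F$ is rational in $z$, its non-zero poles are among those in \eqref{eq:C}, and its principal parts there are those of $\sC F$. This property is preserved by multiplication by $z^{\pm1}$. The polynomial part $[F]_\infty$ of $F$ at infinity equals $[F_0]_+$.

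\begin{lemma}\label{lem:poles}
The series $I(\phi_\alpha;z)$ is admissible.
\end{lemma}

\begin{proof}
A pair of non-tangent fields of $\sigma$ contributes $[w,c][-w,\tilde c]$. The exponents in a triple add up to $1$, so $c+\tilde c\geq1$, and this product is a polynomial in $z$. The non-zero poles therefore come from the tangent fields. They lie at the weights $\chi$ in \eqref{eq:C}, and they are simple by \eqref{eq:generic}.

Fix a cover. Match the term $\beta$ of $I_{\sigma,\vartheta}$ with the term $\beta-\delta$ of $I_{\sigma',\vartheta'}$. At $z=\chi$ we have $w_\rho+\nu z=w'_\rho+(\nu+\delta_\rho)z$. Hence, for $\rho\neq\rho_0$ and $z=\chi$,
\[
[w_\rho,c_\rho]=[w'_\rho,c_\rho+\delta_\rho]\prod_{-\delta_\rho\leq\nu<0}(w_\rho+\nu z)^{-1}\prod_{0\leq\nu<-\delta_\rho}(w_\rho+\nu z),\qquad\nu\in\vartheta_\rho+\Z.
\]
For $\rho=\rho_0$ the same identity holds for the principal parts at $\chi$, and the factor with $\nu=-\delta_{\rho_0}$ is $r/(d(\chi-z))$. The remaining factors of the two products, over all $\rho$, multiply to $e_\vartheta/\mathsf N$. This is the coefficient in \eqref{eq:C}.
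\end{proof}

\subsection{Behaviour at infinity}
Give $Q^\beta$ the degree $\sum_\rho\beta_\rho$. For the $\beta$ in \eqref{eq:I} it equals $\sum_j\beta_{s_j}$.

\begin{lemma}\label{lem:infty}
We have $I(\phi_\alpha;z)=\gamma(\phi_\alpha)+O(1/z)$ as $z\to\infty$. The part of degree zero in $Q$ of the coefficient of $1/z$ in $I_{\se_j,0}(\phi_{i,0};z)$ is
\[
\delta_{ij}\,\gamma_{\se_i,0}(\phi_{i,0})\sum_k\lambda_k\ell_{ik}.
\]
\end{lemma}

\begin{proof}
The condition $\sum\beta_\rho v_\rho=0$ reads
\begin{equation}\label{eq:rel}
\beta_{x_k}=b_k\beta_{s_k},\qquad b_0\beta_{s_0}+\sum_{0<k<m}\beta_{y_k}=b_m\beta_{s_m},\qquad\beta_{x_k}+\beta_{y_k}+\beta_{\bar y_k}=0.
\end{equation}
In a non-zero term all $\beta_{s_k}$ are non-negative. For $0<k<m$ this holds because one of $x_k,s_k$ lies outside $\sigma$. If $s_0\in\sigma$, then $s_m$ and all $\bar y_k$ lie outside $\sigma$, so $\beta_{y_k}\leq0$ and $\beta_{s_0}\geq0$. If $s_m\in\sigma$, then $s_0$ and all $y_k$ lie outside $\sigma$, so $\beta_{s_m}\geq0$.

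Thus $c_{s_k}\leq o_{s_k}\leq1$. The factor of $s_k$ has degree at most $0$ in $z$, with equality only if $c_{s_k}\geq0$. The degree in $z$ of a triple is $1$ minus the number of its positive exponents, which is also at most $0$.

Let $\alpha=(j,l)$ and suppose that the total degree is $0$. Then $\beta_{s_k}=0$ for $k\neq j$. Each triple with $k\neq j$ has $c_{x_k}=1$, and hence $c_{y_k}=c_{\bar y_k}=0$. If $j=0$ or $j=m$, the second relation in \eqref{eq:rel} gives $\beta=0$. Otherwise it gives $c_{y_j}=1$, so $c_{x_j}=c_{\bar y_j}=0$, and again $\beta=0$. The term $\beta=0$ is $\gamma(\phi_\alpha)$.

For the second claim we need the terms with $\beta_{s_k}=\beta_{x_k}=0$, $\beta_{\bar y_k}=-\beta_{y_k}$, and $\sum\beta_{y_k}=0$. At $\se_0$ and $\se_m$ all $\beta_{y_k}$ have the same sign, so $\beta=0$. At $\se_j$ with $0<j<m$ and $j\neq i$, the factor of $x_j$ is $[0,1]=0$.

At $\se_i$ with $i<m$, the $i$-th triple contributes $(-1)^{\beta_{y_i}}w_{y_i}$. A triple $k\neq i$ contributes $\lambda_k$ if $\beta_{y_k}=0$. If $|\beta_{y_k}|=d>0$, it contributes
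\[
\lambda_k\,[0,-d]\,[-\lambda_k,d]=\lambda_k\Big(\frac{(-1)^{d+1}\lambda_k}{d\,z}+O(z^{-2})\Big).
\]
At order $1/z$ exactly one such $k$ occurs. Then $Q^\beta=(q_i/q_k)^d$ for $k<i$ and $Q^\beta=(q_k/q_i)^d$ for $k>i$. Summing over $d$ gives $\lambda_k\ell_{ik}$ times the leading term.
\end{proof}

\section{Torus localization}\label{sec:loc}

\subsection{Fixed loci}
The torus $T=(\C^*)^m$ acts on $\cX$ by rescaling the isomorphisms of the first two kinds in \eqref{eq:iso}. It preserves the cosection. We normalize its parameters so that $L_\rho$ has weight $w_\rho(\sigma)$ at $\sigma$. The localization theorem of \cite{GP}, extended to cosections in \cite{CKL}, expresses $[\cQ]^\vir$ as the sum of the localized virtual classes of the fixed loci divided by the Euler classes of their virtual normal bundles. We apply it to generic one-parameter subgroups of $T$.

Consider a component of the curve at a fixed point of $\cQ$. If $T$ acts trivially on it, then it is constant: the fields of some $\sigma$ vanish identically on it. Otherwise stability forces it to be rational with two special points. Then $\olog$ is equivariantly trivial on it, and the non-zero sections vanish only at these two points. So it is a cover.

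The fixed loci in $\cQ$ are therefore indexed by the usual graphs, whose edges are covers and whose vertices are maximal connected constant subcurves or points. Every genus zero vertex has at least two special points. By \eqref{eq:generic}, the cohomology of the normal fields on a cover and the smoothings of nodes lying on covers have non-zero weights. Hence the fixed part of the deformation theory is the tangent space of these loci, which are smooth by the description in Section~\ref{sec:vertex}. They are thus components of $\cX^T$, and their virtual classes are their fundamental classes. Components disjoint from $\cQ$ contribute nothing.

Since $\olog$ is trivial on covers and at nodes, these contribute the same factors as for maps to a toric orbifold \cite{Liu,CCK}:
\begin{itemize}
\item A cover gives $Q^\delta/(d\,\mathsf N)$.
\item A node on a cover with tangent weight $\chi$ gives $\eta_\loc^{-1}/(\chi-\psi)$, where $\psi$ is the cotangent class of the other branch.
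\item A marking of type $\alpha$ gives $\psi^{d_h}\gamma(\phi_\alpha)$. The product of weights in $\gamma$ accounts for the difference between $L'_\rho$ and $L_\rho$.
\end{itemize}
At the far end of a cover, the class $\psi$ equals $\chi$. So attaching a cover is exactly the operator $\sC$.

\subsection{Constant subcurves}\label{sec:vertex}
On a subcurve constant at $\sigma$, each field $\tau\notin\sigma$ is determined by its divisor $D_\tau$, which consists of $n_\tau$ smooth unmarked points. After ordering these points we get the Hassett space $\oM_{g,n|\bn}$ of curves with $n$ markings and $\sum n_\tau$ light points. Put $K=c_1(\olog)$. The relations \eqref{eq:iso} say that
\begin{equation}\label{eq:c1}
\sum_\rho c_1(L_\rho)v_\rho=(K,\dots,K),\qquad c_1(L_\tau)=D_\tau\quad(\tau\notin\sigma).
\end{equation}
They determine all line bundles, except for the choice of an $r$-th root $L_{s_j}$ at $\se_j$. The stack of roots is smooth. It has degree $r^{2g-1}$ over $\oM_{g,n|\bn}$ if $\beta_{s_j}$ minus the sum of the ages is an integer, and it is empty otherwise.

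The subcurve contributes $Q^\beta\prod_{\rho\in\sigma}e_T(R\pi_*L_\rho)^{-1}$. For a complex $E$ of weight $w$,
\[
e_T(E)^{-1}=w^{-\operatorname{rk}E}\exp\sum_{l\geq1}\frac{(l-1)!}{(-w)^l}\operatorname{ch}_lE.
\]
We use Chiodo's formula \cite{Chi}, in the version for roots of arbitrary line bundles \cite[Section 2]{JPPZ}. As $c_1(L_\rho)$ vanishes along markings and nodes, it reads
\begin{multline*}
(l+1)!\operatorname{ch}_lR\pi_*L_\rho=\pi_*\Big(K^{l+1}B_{l+1}\Big(\frac{c_1(L_\rho)}K\Big)\Big)-\sum_hB_{l+1}(\vartheta_{h,\rho})\psi_h^l\\
+\frac12\sum_\vartheta B_{l+1}(\vartheta_\rho)\,\mathrm{gl}_{\vartheta*}\frac{\psi^l-(-\psi')^l}{\psi+\psi'}.
\end{multline*}
The last sum is over boundary divisors with a chosen branch in the sector $\vartheta$, taken with their multiplicities in the pull-back of the boundary of $\oM_{g,n|\bn}$.

Exponentiate this formula and push it to $\oM_{g,n|\bn}$. The result is a sum over dual graphs. The degree of the root stack contributes $r^{2g_v-1}$ at each vertex and $r$ at each edge. We write the integrality condition at each vertex as an average over the roots $\zeta^r=1$, which gives the vertex a colour $i=(\sigma,\zeta)$. The legs and the edges then carry
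\begin{equation}\label{eq:chiodo}
\sG(\psi)\qquad\text{and}\qquad\frac{\Id-\sG(\psi)\eta_\loc^{-1}\sG(\psi')^T}{\psi+\psi'}.
\end{equation}
A vertex of genus $g$, valence $n$, and degree $\beta$ carries
\begin{equation}\label{eq:vertex}
r^{2g-2+n}\zeta^{-r\beta_{s_j}}Q^\beta\prod_{\rho\in\sigma}w_\rho^{g-1+n/2-\beta_\rho}\cdot e^{\pi_*F},\qquad F=\sum_{\rho\in\sigma}\sum_{l\geq1}\frac{K^{l+1}B_{l+1}(c_1(L_\rho)/K)}{l(l+1)(-w_\rho)^l}.
\end{equation}
By \eqref{eq:c1}, $F$ is a series $F(K,D)$ in $K$ and the $D_\tau$. The scalar in \eqref{eq:vertex} has the form $\theta^{2-2g-n}\prod\tilde Q_\tau^{n_\tau}$ with $\val\tilde Q_\tau>0$.

Under the substitution $K=z$, $D_\tau=-n_\tau z$, the class $c_1(L_\rho)$ becomes $c_\rho z$, with $c_\rho$ as in \eqref{eq:I} for $\alpha=(0,1)$. This is because $\sum o_\rho v_\rho=(1,\dots,1)$ for that $\alpha$. Therefore
\begin{equation}\label{eq:vertexseries}
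\theta\sum_\bn\prod_\tau\frac{\tilde Q_\tau^{n_\tau}}{n_\tau!(-z)^{n_\tau}}\,e^{-F(z,-\bn z)/z}=\big(\sG I(dp)\big)_i=e^{-u_i/z}\Theta_i(z),\qquad\Theta_i=\iota\,\Phi_i^\lambda(dp),
\end{equation}
by Lemma~\ref{lem:phase}. Let $\mathsf v$ be the sum over $\bn$ of the classes \eqref{eq:vertex} divided by $\prod n_\tau!$.

\begin{lemma}\label{lem:light}
If $2g-2+n>0$, the push-forward of $\mathsf v\prod_h\psi_h^{d_h}$ to $\oM_{g,n}$ is
\[
\sV(\Theta_i)\prod_h[e^{u_i/z}z^{d_h}]_+\big|_{z=\psi_h}.
\]
If $(g,n)=(0,2)$, the integral of $\mathsf v\,\psi_1^d\psi_2^{d'}$ is $u_i^{d+d'+1}/\big((d+d'+1)\,d!\,d'!\big)$.
\end{lemma}

\begin{proof}
There are no rational tails, so $K$ is pulled back from the stabilized curve, and it is zero for $(g,n)=(0,2)$. The factor $\theta^{2-2g-n}e^{\pi_*F(K,0)}$ equals $\sV(\theta e^{-F(z,0)/z})$. Since $\sV$ is multiplicative, we may assume that $\theta=1$ and $F(K,0)=0$.

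Let $\hat\psi_a$ be the cotangent class at the light point $a$, and let $\Delta_{ab}$ be the divisor where two light points coincide. Along the section $a$, the class $K$ restricts to $\hat\psi_a$, the section itself to $-\hat\psi_a$, and the section $b$ to $\Delta_{ab}$. So $\pi_*F$ is a series in these classes. They satisfy
\[
\Delta_{ab}^2=-\hat\psi_a\Delta_{ab}=-\hat\psi_b\Delta_{ab},\qquad\Delta_{ab}\Delta_{ac}=\Delta_{ab}\Delta_{bc}.
\]
Group the monomials of $e^{\pi_*F}$ by the connected components of the graph formed by their factors $\Delta_{ab}$. This gives
\[
e^{\pi_*F}=\sum_{\text{set partitions}}\ \prod_{\text{blocks }B}\Delta_B\,F_B(\hat\psi_B).
\]
Here $\Delta_B$ is the class of the locus where the points of $B$ coincide. The series $F_B=F_{\bn(B)}$ depends only on the numbers of points of each kind in $B$.

The substitution $\hat\psi_a=z$, $\Delta_{ab}=-z$ respects the relations and sends $\pi_*F$ to $-F(z,-\bn z)/z$. The exponential formula and \eqref{eq:vertexseries} then give
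\[
\sum_{\bn\neq0}\prod_\tau\frac{\tilde Q_\tau^{n_\tau}}{n_\tau!}F_\bn(z)=u_i-z\log\Theta_i(z).
\]
Each diagonal is again a Hassett space. We may thus replace $\mathsf v$ by any number of unordered light points, each carrying $u_i-\hat\psi\log\Theta_i(\hat\psi)$.

Forget these points one at a time. The forgetful map is the universal curve, $\hat\psi$ is $K$, and $K$ vanishes along the markings. A point carrying $\hat\psi^{l+1}$ therefore produces $\kappa_l$, and together these points give $\sV(\Theta_i)$. A point carrying $u_i$ lowers the exponent of one $\psi_h$, as in the string equation. This proves the first claim. The second follows because $\psi_1^d\psi_2^{d'}$ integrates to $\binom{d+d'}d$ over the space with $d+d'+1$ light points.
\end{proof}

\subsection{Summation over chains}
Let $\cH=\cH_+\oplus\cH_-$ be the space of Laurent series in $z$ with components labelled by colours, split into non-negative and negative powers. For an admissible $F$ let $\widehat F\in\cH$ be the expansion of $e^{u/z}\sG F$ at $z=0$. Put $\cV=\{\widehat F:[F]_\infty=0\}$. We always expand $1/(z+z')$ in non-negative powers of $z'$.

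\begin{proposition}\label{prop:chains}
We have $\cV\cap\cH_+=0$. The equivariant version of the sum over $\beta$ in \eqref{eq:main} is a sum over coloured stable graphs with the following factors.
\begin{enumerate}
\item A vertex of colour $i$ carries $\sV(\Theta_i)$.
\item The $h$-th leg carries the unique $\widehat F\in\cH_+$ with $[F]_\infty=z^{d_h}\gamma(\phi_{\alpha_h})$.
\item An edge carries a power series $\sE(z,z')=\sE(z',z)^T$. The columns of the $z'$-coefficients of $\sE-\Id/(z+z')$ lie in $\cV$.
\end{enumerate}
\end{proposition}

\begin{proof}
First sum over chains of covers that meet each other at nodes. Together with \eqref{eq:chiodo}, this gives a graph sum with vertices \eqref{eq:vertex}. Its legs are $Y_0=\sG(1-\sC)^{-1}z^{d_h}\gamma(\phi_{\alpha_h})$. Its edge factor $\sE_0$ is symmetric. The node at the far end of a chain contributes $-\eta_\loc^{-1}/(\chi+z')$, so
\begin{equation}\label{eq:E0}
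\frac\Id{z+z'}-\sE_0(z,z')=\sG(z)\Big((1-\sC)^{-1}\frac{\eta_\loc^{-1}}{z+z'}\Big)\sG(z')^T.
\end{equation}
Define $E_0\colon\cH_-\to\cH_+$ by $(E_0Y)(z)=-\res_{z'=0}\sE_0(z,-z')Y(z')\,dz'$. The coefficients of the left hand side of \eqref{eq:E0} span the graph of $E_0$. By the right hand side, this graph is $e^{-u/z}\cV$.

It remains to sum over chains of two-valent genus zero vertices. Define operators on $\cH_+$ by $AY=[e^{u/z}Y]_+$ and $e^{-u/z}AY=Y+BY$, where $BY\in\cH_-$. The operator $A$ is invertible, so $e^{-u/z}\cH_+$ is the graph of $B$. The coefficient of $z^{-d'-1}$ in $Bz^d$ is
\[
u^{d+d'+1}\sum_{k=0}^d\frac{(-1)^{d+d'+1-k}}{k!\,(d+d'+1-k)!}=\frac{(-1)^{d'+1}u^{d+d'+1}}{(d+d'+1)\,d!\,d'!}.
\]
By Lemma~\ref{lem:light}, attaching a two-valent vertex followed by an edge is therefore the operator $E_0B$. It has positive valuation, so $1-E_0B$ is invertible. Hence the two graphs meet only in zero, that is, $\cV\cap\cH_+=0$.

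By Lemma~\ref{lem:light} again, the full leg factor at a stable vertex is $AY$ with $Y=(1-E_0B)^{-1}Y_0$. It satisfies
\[
e^{-u/z}AY=Y_0+(E_0BY+BY)\in Y_0+e^{-u/z}\cV.
\]
This proves (2). The full edge factor is obtained by applying the same operation to $\sE_0(\,\cdot\,,z')$, and then applying $A$ in the variable $z'$. Now $\sE_0\equiv\Id/(z+z')$ modulo $e^{-u/z}\cV$, and $A$ in the variable $z'$ sends $\Id/(z+z')$ to $e^{-u/z}/(z+z')$. This proves (3).
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{The equivariant identity}
The map $\gamma$ is an isomorphism. Indeed, suppose that $\gamma(\phi)=0$. Lemmas~\ref{lem:phase}, \ref{lem:poles}, and~\ref{lem:infty} give $\Phi^\lambda(\phi)\in\cV\cap\cH_+=0$. So $\phi$ vanishes at all zeros of $df_\lambda$ and is a multiple of it. Since $df_\lambda\notin H$, we get $\phi=0$.

Define $S^\lambda=\Id+O(1/z)$ by the expansion at infinity
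\[
I(z)=\gamma\,S^\lambda(z)^{-1}.
\]
For $\bt\in H[z,z^{-1}]$, the series $F=I(z)\bt(z)$ is admissible, with
\[
[F]_\infty=\gamma\,[(S^\lambda)^{-1}\bt]_+,\qquad\widehat F=\iota\,\Phi^\lambda\bt.
\]
Taking $\bt=[S^\lambda z^{d}\phi_\alpha]_+$ shows that the legs in Proposition~\ref{prop:chains} are $\iota\,\Phi^\lambda[S^\lambda z^{d}\phi_\alpha]_+$. Taking $\bt\in z^{-1}H[z^{-1}]$ shows that $\Phi^\lambda\bt\in\cV$. Hence the power series
\[
\frac{\Id-\Phi^\lambda(z)\Phi^\lambda(-z')^{-1}}{z+z'}
\]
is congruent to $\Id/(z+z')$ modulo $\cV$. As $\cV\cap\cH_+=0$, it equals $\sE$.

The factors $\iota$ at vertices and legs multiply to $\iota^{2-2g}=(-1)^{(m-1)(g-1)}$. Comparing with \eqref{eq:graph}, we obtain \eqref{eq:main} with the equivariant virtual class on the left and with $\Omega^\lambda,S^\lambda$ on the right. Since $\cQ$ is proper, the left hand side is polynomial in $\lambda$.

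\subsection{The $S$ matrix}

\begin{lemma}\label{lem:S}
The matrices $S^\lambda_d$ are polynomial in $\lambda$, and $S^\lambda|_{\lambda=0}$ is the calibration \eqref{eq:ell}.
\end{lemma}

\begin{proof}
The symmetry of $\sE$ says that $\Phi^\lambda(-z)^T\Phi^\lambda(z)$ does not depend on $z$, so it equals $\eta^\lambda$. By Lemma~\ref{lem:phase}, $I(-z)^T\eta_\loc I(z)=\iota^2\eta^\lambda$. This is an identity of rational functions of $z$. Expanding it at infinity shows that $\gamma^T\eta_\loc\gamma=\iota^2\eta^\lambda$ and that $S^\lambda$ is symplectic for $\eta^\lambda$.

By \eqref{eq:G}, the vector $\sG\gamma(\phi_\alpha)$ is homogeneous in $(z,\lambda)$ of degree
\begin{equation}\label{eq:degree}
\sum_{\rho\in\sigma}\big(o_\rho-\tfrac12\big)=\mu_\alpha.
\end{equation}
So $\eta^\lambda$ is independent of $a,q$, and its determinant is homogeneous of degree $2\operatorname{tr}\mu=0$. Computing \eqref{eq:eta} by residues at the poles shows that $\eta^\lambda$ is polynomial in $\lambda$. It is therefore invertible over $\C[\lambda]$.

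By \eqref{eq:graph},
\[
\eta^\lambda(S^\lambda_d\phi,\phi')=\Omega^\lambda_{0,3}\big([S^\lambda z^d\phi]_+,\phi',dp\big).
\]
If $b_0=1$, we replace $dp$ here by $dp-df_\lambda\in H[\lambda]$. The right hand side is polynomial in $\lambda$ by the equivariant identity. Hence so is $S^\lambda_d$.

Next let $\sD=z\partial_z+\sum\lambda_j\partial_{\lambda_j}$. This operator kills $\lambda_j/z$, and \eqref{eq:reduction} remains true with $df_\lambda$ in place of $df$. The derivation of \eqref{eq:ode} therefore gives $\sD J^\lambda=J^\lambda(\cU^\lambda/z+\mu)$ for the matrix $J^\lambda$ with rows $e^{-f_\lambda(P_i)/z}\Phi^\lambda_i$. Here $\cU^\lambda$ is polynomial in $\lambda$ and equals $\cU$ at $\lambda=0$.

By Lemma~\ref{lem:phase}, $\iota J^\lambda$ is $\sG I$ multiplied by a diagonal exponential factor. The operator $\sD$ acts on this factor as multiplication by $\sum_{\rho\in\sigma}w_\rho/z$. Put $\cR^\lambda=\gamma^{-1}\operatorname{diag}(\sum_{\rho\in\sigma}w_\rho)\gamma$. Using \eqref{eq:degree} we find
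\[
(\sD+\mu+\cR^\lambda/z)\,\gamma^{-1}I=\gamma^{-1}I\,(\cU^\lambda/z+\mu).
\]
This is again an identity of rational functions. Its expansion at infinity is
\[
\Big(d-\sum\lambda_j\partial_{\lambda_j}\Big)S^\lambda_d+[S^\lambda_d,\mu]=\cU^\lambda S^\lambda_{d-1}-S^\lambda_{d-1}\cR^\lambda.
\]
The case $d=1$ shows that $\cR^\lambda$ is polynomial in $\lambda$. Its entry $(\alpha',\alpha)$ is homogeneous of degree $1+\mu_\alpha-\mu_{\alpha'}$, so $[\mu,\cR^0]=\cR^0$. Thus $S^0$ satisfies \eqref{eq:cal} and is a calibration.

It remains to check \eqref{eq:ell}. By \eqref{eq:I} and \eqref{eq:degree}, the entry $(\alpha',\alpha)$ of $S^\lambda_1$ is homogeneous in $(\lambda,Q)$ of degree $1+\mu_\alpha-\mu_{\alpha'}$. All monomials $Q^\beta$ in it have non-negative degree. The coefficient $B_{ji}$ of $\phi_{j,b_j}$ in $S_1^\lambda\phi_{i,0}$ is therefore independent of $\lambda$ and has degree zero in $Q$. Let $A_{ji}$ be the part of degree zero in $Q$ of the coefficient of $\phi_{j,0}$.

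Among the ends, $\gamma(\phi_{j,0})$ is non-zero only at $\se_j$ and $\se_0$. At $\se_0$ it equals $-\varsigma_j\lambda_1\cdots\lambda_{m-1}$. The vector $\gamma(\phi_{j,b_j})$ is supported at $\se_j$, where it equals $-\lambda_j\gamma(\phi_{j,0})/b_j$. The coefficient of $1/z$ in $I$ is $-\gamma S^\lambda_1$. Lemma~\ref{lem:infty}, applied at $\se_j$ and at $\se_0$, gives
\[
A_{ji}-\frac{\lambda_j}{b_j}B_{ji}=-\delta_{ij}\sum_k\lambda_k\ell_{ik},\qquad\sum_j\varsigma_jA_{ji}=0.
\]
Hence $\sum_j\varsigma_j\lambda_jB_{ji}/b_j=\varsigma_i\sum_k\lambda_k\ell_{ik}$. Since $\ell_{im}=0$ for all $i$, comparing coefficients gives $B_{ji}=b_j\ell_{ij}$. This is \eqref{eq:ell}.
\end{proof}

\subsection{The non-equivariant limit}
The graph sum $\Omega^\lambda_{g,n}$ is invariant under permutations of the critical points and changes of the square roots. On basis vectors it is therefore a rational function of $(\lambda,a,q)$. It is regular wherever the $a_j$ are non-zero, the $q_j$ are distinct, and the zeros of $df_\lambda$ are simple. In particular its denominator does not vanish identically at $\lambda=0$, and its value there is $\Omega_{g,n}$.

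Multiply the equivariant identity by this denominator. By Lemma~\ref{lem:S}, both sides are then polynomial in $\lambda$, and we can set $\lambda=0$. This gives \eqref{eq:main}. The last assertion of Theorem~\ref{thm:main} follows from \eqref{eq:D}. \qed

\begin{thebibliography}{AAEKO}

\bibitem[AAEKO]{AAEKO} M.~Abouzaid, D.~Auroux, A.~Efimov, L.~Katzarkov, D.~Orlov, \emph{Homological mirror symmetry for punctured spheres}, J. Amer. Math. Soc. 26 (2013).

\bibitem[AGV]{AGV} D.~Abramovich, T.~Graber, A.~Vistoli, \emph{Gromov--Witten theory of Deligne--Mumford stacks}, Amer. J. Math. 130 (2008).

\bibitem[ACNP]{ACNP} J.~E.~Andersen, L.~Chekhov, P.~Norbury, R.~Penner, \emph{Models of discretized moduli spaces, cohomological field theories, and Gaussian means}, arXiv:1501.05867.

\bibitem[BG]{BG} G.~Borot, E.~Garcia-Failde, \emph{Simple maps, Hurwitz numbers, and topological recursion}, arXiv:1710.07851.

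\bibitem[CLPS]{CLPS} G.~Carlet, J.~van de Leur, H.~Posthuma, S.~Shadrin, \emph{Enumeration of hypermaps and Hirota equations for extended rationally constrained KP}, arXiv:2211.12259.

\bibitem[CLS]{CLS} G.~Carlet, J.~van de Leur, S.~Shadrin, \emph{Hirota equations and reduced multi-component KP integrability of total descendant potential}, arXiv:2612.47417.

\bibitem[CKL]{CKL} H.-L.~Chang, Y.-H.~Kiem, J.~Li, \emph{Torus localization and wall crossing for cosection localized virtual cycles}, Adv. Math. 308 (2017).

\bibitem[CL]{CL} H.-L.~Chang, J.~Li, \emph{Gromov--Witten invariants of stable maps with fields}, Int. Math. Res. Not. (2012).

\bibitem[CJR]{CJR} Q.~Chen, F.~Janda, Y.~Ruan, \emph{The logarithmic gauged linear sigma model}, Invent. Math. 225 (2021).

\bibitem[CCK]{CCK} D.~Cheong, I.~Ciocan-Fontanine, B.~Kim, \emph{Orbifold quasimap theory}, Math. Ann. 363 (2015).

\bibitem[Chi]{Chi} A.~Chiodo, \emph{Towards an enumerative geometry of the moduli space of twisted curves and $r$th roots}, Compos. Math. 144 (2008).

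\bibitem[CCIT15]{CCIT15} T.~Coates, A.~Corti, H.~Iritani, H.-H.~Tseng, \emph{A mirror theorem for toric stacks}, Compos. Math. 151 (2015).

\bibitem[CCIT20]{CCIT20} T.~Coates, A.~Corti, H.~Iritani, H.-H.~Tseng, \emph{Hodge-theoretic mirror symmetry for toric stacks}, J. Differential Geom. 114 (2020).

\bibitem[Dub]{Dub} B.~Dubrovin, \emph{Geometry of 2D topological field theories}, arXiv:hep-th/9407018.

\bibitem[DNOPS]{DNOPS} P.~Dunin-Barkowski, P.~Norbury, N.~Orantin, A.~Popolitov, S.~Shadrin, \emph{Primary invariants of Hurwitz Frobenius manifolds}, arXiv:1605.07644.

\bibitem[FJR]{FJR} H.~Fan, T.~Jarvis, Y.~Ruan, \emph{A mathematical theory of the gauged linear sigma model}, Geom. Topol. 22 (2018).

\bibitem[GGM]{GGM} A.~Giacchetto, R.~Gopakumar, E.~Mazenc, \emph{Worldsheet duals to one-matrix models}, arXiv:2604.03126.

\bibitem[Giv96]{Giv96} A.~Givental, \emph{Equivariant Gromov--Witten invariants}, Int. Math. Res. Not. (1996).

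\bibitem[Giv01a]{Giv01a} A.~Givental, \emph{Semisimple Frobenius structures at higher genus}, Int. Math. Res. Not. (2001).

\bibitem[Giv01b]{Giv01b} A.~Givental, \emph{Gromov--Witten invariants and quantization of quadratic Hamiltonians}, Mosc. Math. J. 1 (2001).

\bibitem[GP]{GP} T.~Graber, R.~Pandharipande, \emph{Localization of virtual classes}, Invent. Math. 135 (1999).

\bibitem[HV]{HV} K.~Hori, C.~Vafa, \emph{Mirror symmetry}, arXiv:hep-th/0002222.

\bibitem[Jan]{Jan} F.~Janda, \emph{Relations on $\overline M_{g,n}$ via equivariant Gromov--Witten theory of $\mathbb P^1$}, Algebr. Geom. 4 (2017).

\bibitem[JPPZ]{JPPZ} F.~Janda, R.~Pandharipande, A.~Pixton, D.~Zvonkine, \emph{Double ramification cycles with target varieties}, J. Topol. 13 (2020).

\bibitem[KL]{KL} Y.-H.~Kiem, J.~Li, \emph{Localizing virtual cycles by cosections}, J. Amer. Math. Soc. 26 (2013).

\bibitem[Liu]{Liu} C.-C.~M.~Liu, \emph{Localization in Gromov--Witten theory and orbifold Gromov--Witten theory}, arXiv:1107.4712.

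\bibitem[LZZ]{LZZ} S.-Q.~Liu, Y.~Zhang, X.~Zhou, \emph{Central invariants of the constrained KP hierarchies}, arXiv:1502.01774.

\bibitem[MOP]{MOP} A.~Marian, D.~Oprea, R.~Pandharipande, \emph{The moduli space of stable quotients}, Geom. Topol. 15 (2011).

\bibitem[MT]{MT} T.~Milanov, H.-H.~Tseng, \emph{The spaces of Laurent polynomials, Gromov--Witten theory of $\mathbb P^1$-orbifolds, and integrable hierarchies}, J. Reine Angew. Math. 622 (2008).

\bibitem[PP]{PP} R.~Pandharipande, A.~Pixton, \emph{Relations in the tautological ring of the moduli space of curves}, arXiv:1301.4561.

\bibitem[Yan]{Yan} D.~Yang, \emph{Analytic theory of Legendre-type transformations for a Frobenius manifold}, arXiv:2311.04200.

\end{thebibliography}

\end{document}
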